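# Capturing Polynomial Time on Map Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that map graphs can be canonized in fixed-point logic with counting. Map graphs describe the adjacencies of regions in the plane when one common boundary point suffices for adjacency. They include all planar graphs and all complete graphs. Our result implies that fixed-point logic with counting captures polynomial time on map graphs, that map graphs have bounded Weisfeiler–Leman dimension, and that their isomorphism problem is solvable in polynomial time. The canonization works on the abstract graph and needs no map.

*Keywords:* map graphs, descriptive complexity, canonization, isomorphism problem, fixed-point logic, Weisfeiler–Leman dimension

## 1. Introduction

Whether some logic expresses exactly the polynomial-time properties of graphs is the central open question of descriptive complexity. On ordered structures, fixed-point logic does so, by a theorem of Immerman [Imm86] and Vardi [Var82]. Without an order, even fixed-point logic with counting (FP+C) is too weak [CFI92]. One therefore asks on which graph classes FP+C captures PTIME. The usual route to a positive answer is to define an ordered copy of each graph in the class, which also gives a polynomial-time isomorphism test.

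Grohe took this route for planar graphs [Gro98] and later for all classes with an excluded minor [Gro17]. For planar graphs the Weisfeiler–Leman dimension is at most 3 [KPS19], and a recent preprint lowers this to 2 [GMRV26]. Much less is known about classes with large cliques. Here FP+C captures PTIME, for instance, on interval graphs [Lau10], permutation graphs [Gru17], chordal claw-free graphs [Gru19] and classes of bounded rank width [GN23]. None of these classes contains all planar graphs.

This paper is about *map graphs*, introduced by Chen, Grigni and Papadimitriou [CGP02]. The vertices of a map graph are closed discs in the sphere with disjoint interiors, and two discs are adjacent if they share a point. Many algorithms for planar graphs have been carried over to this class, see, e.g., [DFHT05, EK17]. Map graphs include all complete graphs and all grids, so they exclude no minor or topological minor and have unbounded rank width. To our knowledge, neither a capturing result nor a polynomial-time isomorphism test was known for them, and the best bound was Babai's quasipolynomial one for general graphs [Bab16].

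We settle both questions by showing that **the class of map graphs admits FP+C-definable canonization.**

The difficulty is that a graph does not determine its map. If there is a planar witness (Section 2.1) of girth at least 8, then the incidence graph of vertices and maximal cliques is planar [LL18], and the planar case applies. In general, however, a clique can be drawn in several ways, and a map graph can have a symmetry that none of its maps has [CGP99, Section 1.2]. So recognizing map graphs [Tho98], or even finding a map, does not decide isomorphism.

Our starting point is Grußien's canonization of chordal claw-free graphs [Gru19]. Extending an idea from [Lau10], she names each maximal clique by a spanning triple of vertices. She then supplements a definable tree with enough numerical data to rebuild the graph. We show that four vertices suffice to name a clique around any point of a map, and we also rebuild the graph from supplemented trees. Since no canonical clique tree is available, our trees come from color refinement. We delete the edges between completely joined color classes and pass to connected components. This operation, and the assembly of ordered copies in a fixed point, follow Grohe and Neuen [GN23].

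The main new ingredient is a separator lemma. It says that a piece which this operation cannot split is cut off from a suitably marked face by at most 34 vertices of the witness. The proof extracts a $K_{3,3}$ minor from an equitable partition. Arguments of this kind were used for minor-free graphs by Neuen [Neu22] and by Grohe, Neuen and Wiebking [GNW23]. In a map graph we must also handle disjoint paths that cross at a point of the map.

### Structure

Section 2 fixes notation. Section 3 introduces cells and proves the separator lemma. In Section 4 we name cliques by quadruples and define the supplemented decomposition tree. Section 5 contains the canonization. Section 6 draws consequences and shows that planarity cannot be replaced by an arbitrary excluded minor, unless graph isomorphism is in PTIME. Section 7 lists open questions.

## 2. Basic Definitions and Notation

We write $[n]$ for $\{1,\dots,n\}$.

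### 2.1. Graphs and Maps

Graphs are finite, simple and non-empty. We write $N_G[v]$ for the closed neighborhood of $v$, and $N_G(S)$ for the set of vertices outside $S$ with a neighbor in $S$. A vertex set is *connected* if it induces a connected subgraph. Two disjoint sets *touch* if an edge joins them.

Let $H$ be a bipartite graph whose two sides are called *nations* and *points*. The *half-square* of $H$ is the graph on the nations in which two distinct nations are adjacent if some point is joined to both. Map graphs are exactly the half-squares of planar bipartite graphs [CGP02], and we use this as the definition. A planar bipartite graph with half-square $G$ is a *witness* of $G$.

A point and a nation joined in $H$ are called *incident*. The words *adjacent* and *neighbor*, applied to nations, always refer to the half-square. If $Y,Y'$ are disjoint sets of nations with no adjacency between them, then $N_H(Y)\cap N_H(Y')=\emptyset$.

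A set $T\subseteq V(H)$ is *cofacial* if adding a new vertex joined to all of $T$ gives a planar graph.

### 2.2. Equitable Partitions

The parts of a partition are called *classes*. A partition of $V(G)$ is *equitable* if, for all classes $A$ and $B$, all vertices of $A$ have the same number of neighbors in $B$. Given subsets $S_1,\dots,S_\ell$ of $V(G)$, there is a coarsest equitable partition in which every $S_i$ is a union of classes. Color refinement computes it.

A *coloring* is a map $\chi\colon V(G)\to[n]$, where $n=|V(G)|$. We write $\chi|U$ for the partition that $\chi$ induces on $U$.

### 2.3. Logic and Canonization

FP+C is inflationary fixed-point logic with counting terms and an ordered number sort $\{0,\dots,n\}$. We use the following standard facts [Imm86, Var82, IL90, CFI92, Ott97, Gro17].

- **(F1)** FP+C-formulas can be evaluated in polynomial time. Every polynomial-time operation on relations over the number sort is definable in FP+C.
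- **(F2)** For fixed $\ell$ and definable sets $S_1,\dots,S_\ell$, possibly with parameters, FP+C defines a coloring whose classes form the coarsest equitable partition described above.
- **(F3)** For each FP+C-formula whose free variables are number variables there is a $k$ with the following property. Graphs not distinguished by the $k$-dimensional Weisfeiler–Leman algorithm satisfy the formula for the same tuples of numbers.

A *code* of a colored graph with $k$ vertices is an isomorphic colored graph on $[k]$, stored as a relation over the number sort. FP+C can compare codes lexicographically. Hence it can sort a definable family of codes and select the least one.

A class *admits FP+C-definable canonization* if one formula defines a code of $G$ for every $G$ in the class. FP+C *captures PTIME on* a class if every polynomial-time graph property agrees on that class with some FP+C-sentence.

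## 3. Cells and their Structure

This section contains the graph theory behind the canonization. We first introduce cells, which are vertex sets that the rest of the graph sees only through a partition. We then show that a cell which cannot be split further is weakly connected to the vertices of a face.

### 3.1. Tight Cells

Let $\mathcal P$ be a partition of a non-empty set $Z\subseteq V(G)$. Two classes $A,B$, possibly equal, form a *full pair* if every $a\in A$ is adjacent to every $b\in B\setminus\{a\}$. An edge of $G[Z]$ is *live* if the classes of its ends do not form a full pair. The *live graph* of $(Z,\mathcal P)$ consists of $Z$ and the live edges. We call $(Z,\mathcal P)$ *tight* if its live graph is connected.

We call $(Z,\mathcal P)$ a *cell* if $\mathcal P\cup\{\{v\}\mid v\notin Z\}$ is equitable. That is, $\mathcal P$ is equitable in $G[Z]$, and every vertex outside $Z$ is adjacent to all or to none of the vertices of each class.

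Now let $G$ be the half-square of $H$, and let $(Z,\mathcal P)$ be a tight cell with $|Z|\ge2$. Two distinct classes are *linked* if a live edge joins them. This defines a connected graph $\Lambda$ on $\mathcal P$. A point is *live* if it is incident with both ends of a live edge. Let $Z^\circ$ consist of $Z$ and all live points. This set is connected in $H$.

**Observation 3.1.**

1. Every class has at least two vertices.
2. If $A$ and $B$ are linked, then there are $u,u'\in A$ such that each has a neighbor in $B$ that is not adjacent to the other.
3. If $A$ and $B$ are linked and a point $p$ is incident with a vertex of each, then $p$ is live and neither $A$ nor $B$ is contained in $N_H(p)$.
4. If $p$ is live, then some class meets $N_H(p)$ without being contained in it.

*Proof.* By equitability, no edge at a singleton class is live, which gives (1).

If $A$ and $B$ are linked, the neighborhoods in $B$ of the vertices of $A$ are non-empty proper subsets of $B$ of equal size. They are not all equal, since every vertex of $B$ has a neighbor in $A$. This gives (2). As they are proper subsets, and likewise with $A$ and $B$ exchanged, (3) follows.

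For (4), two classes contained in $N_H(p)$ form a full pair. ∎

### 3.2. Separating a Tight Cell from a Face

**Lemma 3.2 (Separator lemma).** *Let $H$ be a bipartite graph, $T\subseteq V(H)$ a cofacial set, and $(Z,\mathcal P)$ a tight cell of the half-square of $H$ with $|Z|\ge2$. Suppose that $T\cap Z^\circ=\emptyset$, and that every point of $T\cap N_H(Z)$ is incident with a nation outside $Z$. Then some set $X\subseteq V(H)\setminus Z^\circ$ with $|X|\le34$ meets every path from $Z^\circ$ to $T$.*

The proof occupies the rest of this section. Its core is the next lemma, which does not use planarity. It turns three non-adjacent neighbors of a tight cell into a $K_{2,3}$ minor of $H$.

**Lemma 3.3.** *Let $H$ be a bipartite graph and $(Z,\mathcal P)$ a tight cell of its half-square with $|Z|\ge2$. Let $y_1,y_2,y_3\notin Z$ be distinct, pairwise non-adjacent nations, each with a neighbor in $Z$. For $i\in[3]$, let $Q_i$ be empty or consist of one non-live point incident with $y_i$. Then $H$ has pairwise disjoint connected sets $M,M',F_1,F_2,F_3$ such that $\{y_i\}\cup Q_i\subseteq F_i$ and both $M$ and $M'$ touch every $F_i$.*

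*Proof.* A *configuration* is a tuple $(W,Y_1,Y_2,Y_3)$ with the following properties.

- (a) $W$ is a non-empty union of classes, and these classes induce a connected subgraph of $\Lambda$.
- (b) Each $Y_i$ is the union of $\{y_i\}$ and some classes outside $W$, and has a neighbor in $W$. The sets $Y_i$ are pairwise disjoint, with no adjacency between any two of them.
- (c) Each set $Y_i^*:=Y_i\cup\big(N_H(Y_i)\setminus N_H(W)\big)$ is connected in $H$.

The tuple $(Z,\{y_1\},\{y_2\},\{y_3\})$ is a configuration. Choose one with $W$ as small as possible.

We say that $Y_i$ *sees* a class $A\subseteq W$ if it has a neighbor in $A$. In that case every vertex of $A$ has a neighbor in $Y_i$, because $(Z,\mathcal P)$ is a cell. The three sets $Y_i\cup N_H(Y_i)$ are connected by (c) and pairwise disjoint by (b). Note that (c) stays true when $W$ shrinks.

If $W$ is a single class, choose distinct $u,u'\in W$ and let $M=\{u\}$, $M'=\{u'\}$ and $F_i=Y_i\cup N_H(Y_i)$. So assume that $W$ has at least two classes.

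*Step 1: a class seen by two of the sets.* Let $B\subseteq W$ be a class such that $W\setminus B$ still satisfies (a). By minimality, one of the sets $Y_i$, say $Y_1$, sees no class of $W\setminus B$. Hence it sees $B$.

Suppose that neither $Y_2$ nor $Y_3$ sees $B$. Then $(W\setminus B,Y_1\cup B,Y_2,Y_3)$ satisfies (a) and (b). It also satisfies (c), since each vertex of $B$ shares a point with $Y_1$, and no such point is incident with $W\setminus B$. This contradicts minimality. So we may assume that $Y_3$ sees $B$. Then $Y_2$ does not see $B$, for otherwise $(B,Y_1,Y_2,Y_3)$ would be a smaller configuration.

*Step 2: three connected sets.* Among the paths of $\Lambda$ inside $W$ from $B$ to a class seen by $Y_2$, let $A_1,\dots,A_m$ be a shortest one. Thus $A_1=B$ and $m\ge2$. Choose $u,u'\in A_1$ by Observation 3.1(2), applied to $A_1$ and $A_2$. Choose points $r,r'\in N_H(Y_3)$ incident with $u$ and $u'$, respectively. Possibly $r=r'$.

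A point *has level $i$* if it is incident with a vertex of $A_i$ and a vertex of $A_{i+1}$. A point may have several levels. A point with a level is live, so it is not in $Q_3$. Let $j$ be the largest level of $r$ or $r'$, and let $j=0$ if neither has a level. Define

$$F_1:=Y_1\cup N_H(Y_1),\qquad E_3:=Y_3^*\cup Q_3,$$

$$E_2:=Y_2\cup N_H(Y_2)\cup\bigcup_{i\ge\max(2,\,j+1)}A_i\ \cup\ \{p\mid p\text{ has a level greater than }j\}.$$

These sets are connected. For $E_2$, note that every vertex of $A_m$ has a neighbor in $Y_2$, and that for $i<m$ every vertex of $A_i$ is joined to $A_{i+1}$ through a point of level $i$.

The three sets are also pairwise disjoint. Indeed, no point of $F_1$ is incident with $A_2\cup\dots\cup A_m$, and a point with a level lies neither in $Y_3^*$ nor in $Q_3$. Moreover, $r,r'\notin F_1\cup E_2\cup Y_3^*$, and both $u$ and $u'$ are incident with points of $F_1$.

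If $j=0$, then $E_2$ contains all points of level 1. We finish with $M=\{u\}$, $M'=\{u'\}$, $F_2=E_2$ and $F_3=E_3\cup\{r,r'\}$. From now on let $j\ge1$. By symmetry we may assume that $r$ has level $j$.

*Step 3: there is a path in $H$ from $u'$ to $E_2$ that avoids $F_1\cup E_3\cup\{u,r\}$.* If $j=1$, let $h=2$. If $j\ge2$, choose $h\in\{j,j+1\}$ such that no point of $Q_3$ is incident with $A_h$. This is possible because $Q_3$ contains at most one point, and that point has no level.

We claim that $u'$ has a neighbor $w\in A_h$ that is not incident with $r$.

- If $h=2$, take a neighbor of $u'$ in $A_2$ that is not adjacent to $u$.
- If $h\ge3$, the point $r$ yields an edge between $A_1$ and $A_h$. These classes are not linked, as our path is shortest, so they form a full pair. By Observation 3.1(3), some $w\in A_h$ is not incident with $r$.

Let $t$ be a point incident with $u'$ and $w$. Then $t\ne r$ and $t\notin F_1\cup Y_3^*$. Also $t\notin Q_3$: for $j\ge2$ this holds by the choice of $h$, and for $j=1$ the point $t$ has level 1.

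If $h=j+1$, then $w\in E_2$ and we are done. If $h=j$, continue from $w$ through a point of level $j$ to $A_{j+1}\subseteq E_2$. That point is not in $F_1\cup E_3$, and it differs from $r$ because it is incident with $w$. The resulting walk contains the required path.

*Step 4: the minor.* Let $L'$ be the set of vertices that precede the first vertex of $E_2$ on this path.

If $r\ne r'$, let
$$M=\{u,r\},\qquad M'=L'\cup(\{r'\}\setminus Q_3),\qquad F_2=E_2,\qquad F_3=E_3.$$
The set $M$ touches $F_2$ and $F_3$ at $r$. The set $M'$ touches $F_2$ at the end of $L'$. It touches $F_3$ at $r'$, or at $u'$ if $r'\in Q_3$.

If $r=r'$, then Step 3 also applies with $u$ and $u'$ exchanged, and gives a corresponding set $L\ni u$. Let
$$M=\{u\},\qquad M'=\{u'\},\qquad F_2=E_2\cup\big((L\cup L')\setminus\{u,u'\}\big),\qquad F_3=E_3\cup\{r\}.$$

In both cases the five sets are connected and pairwise disjoint, and they touch as required. ∎

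*Proof of Lemma 3.2.* Suppose there is no such $X$. By Menger's theorem, $H-Z^\circ$ contains 35 disjoint paths from $N_H(Z^\circ)$ to $T$. Add a vertex $o$ joined to all of $T$, and call the resulting planar graph $H^+$.

Contract $Z^\circ$ to a vertex $z$ and fix a plane embedding. Our paths extend to internally disjoint $z$–$o$ paths. These are cyclically ordered, and each face of their union is bounded by two consecutive ones. A path that avoids $z$ and $o$ can therefore pass from one of them only to a consecutive one. Keep every fifth path. We obtain paths $L_1,\dots,L_7$ whose pairwise distances in $H-Z^\circ$ are at least 5.

For $i\in[7]$ we define a nation $y_i$ and sets $Q_i$ and $O_i$.

- If the last vertex $q$ of $L_i$ lies in $N_H(Z)$, let $y_i\notin Z$ be a nation incident with $q$. Let $Q_i=\{q\}$ and $O_i=\emptyset$. The point $q$ is not live.
- Otherwise, let $y_i$ be the successor of the last vertex of $L_i$ in $N_H(Z)$. If $L_i$ avoids $N_H(Z)$, let $y_i$ be its first vertex, which is then a nation incident with a live point. Let $Q_i=\emptyset$, and let $O_i$ be the part of $L_i$ after $y_i$.

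Each $y_i$ lies outside $Z$, has a neighbor in $Z$, and has distance at most 1 from $L_i$ in $H-Z^\circ$. Hence the $y_i$ are distinct, $y_i\notin L_k$ for $k\ne i$, and every point incident with two of them is live.

The sets $\hat Y_i:=\{y_i\}\cup Q_i$ are connected and pairwise disjoint. The set $O:=\{o\}\cup O_1\cup\dots\cup O_7$ is connected in $H^+$. It avoids $Z\cup N_H(Z)$ and all $\hat Y_i$, and it touches every $\hat Y_i$.

We show that no point is incident with three of the $y_i$. Suppose that $r$ is incident with $y_1,y_2,y_3$, say. Then $r$ is live, so some class $A$ meets $N_H(r)$ and contains a vertex $a\notin N_H(r)$. Each of $y_1,y_2,y_3$ has a neighbor in $A$ and is therefore adjacent to $a$. The set
$$S:=\{a\}\cup\big(N_H(a)\setminus(Q_1\cup Q_2\cup Q_3)\big)$$
is connected. It touches $\hat Y_1,\hat Y_2,\hat Y_3$, because a point of $Q_k$ is incident with no $y_i$ other than $y_k$. Thus $\{r\},S,O$ and $\hat Y_1,\hat Y_2,\hat Y_3$ form a $K_{3,3}$ minor of $H^+$, a contradiction.

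So distinct adjacent pairs among $y_1,\dots,y_7$ are realized by distinct live points. Contracting $O$ and the sets $\hat Y_i$ shows that the graph induced by $y_1,\dots,y_7$ stays planar when a universal vertex is added. It is therefore outerplanar, and hence 3-colorable. Three of the seven nations, say $y_1,y_2,y_3$, are thus pairwise non-adjacent.

Apply Lemma 3.3 to $H[Z\cup N_H(Z)\cup\{y_1,y_2,y_3\}]$. In its half-square, $(Z,\mathcal P)$ is still a tight cell, with the same live points. The five resulting sets avoid $O$. Hence $M,M',O$ and $F_1,F_2,F_3$ form a $K_{3,3}$ minor of $H^+$, a contradiction. ∎

## 4. The Supplemented Decomposition Tree

The logic has no access to the points of a witness. We first show that it can name a substitute for each point by four vertices. We then use such names to color the graph and decompose it into tight cells. Throughout, $G$ is a graph with vertex set $V$ and $n=|V|$.

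### 4.1. Spanning Quadruples

For non-empty $S\subseteq V$, let $C(S):=\bigcap_{v\in S}N_G[v]$. The next lemma plays the role that spanning triples play in [Gru19]. With an unspecified constant in place of 4, it also follows from the results on semi-ladders in [FPST19].

**Lemma 4.1.** *Let $H$ be a witness of $G$ and $p$ a point with $N_H(p)\neq\emptyset$. Then $C(N_H(p))=C(S)$ for some $S\subseteq N_H(p)$ with $1\le|S|\le4$.*

*Proof.* Let $S$ be a minimal non-empty subset of $N_H(p)$ with $C(S)=C(N_H(p))$, and suppose that $|S|\ge5$. Fix a plane embedding, and let $v_1,\dots,v_5\in S$ appear in this cyclic order around $p$.

By minimality there are nations $w_i\in C(S\setminus\{v_i\})\setminus N_G[v_i]$. They are distinct and not incident with $p$. For $i\ne j$, choose a point $p_{ij}$ incident with $w_i$ and $v_j$. It differs from $p$, and it is not incident with $w_j$.

Let $i<j<k<l$. The walks
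$$v_j,\,p_{ij},\,w_i,\,p_{il},\,v_l\qquad\text{and}\qquad v_i,\,p_{ji},\,w_j,\,p_{jk},\,v_k$$
avoid $p$, and their ends alternate around $p$. By the Jordan curve theorem they share a vertex. Their nations are distinct. The point $p_{ij}$ is not incident with $w_j$, and $p_{ji}$ is not incident with $w_i$. Hence $p_{il}=p_{jk}$.

The index choices $(1,2,3,5)$ and $(1,3,4,5)$ give $p_{23}=p_{15}=p_{34}$. This point is incident with $v_3$ and $w_3$, although they are not adjacent. ∎

### 4.2. Markings and Atoms

A *mark* is a set of the form $\{v\}$, or of the form $C(S)$ with $1\le|S|\le4$. A *marking* is a sequence of at most 142 marks, and $\varepsilon$ is the empty marking. Markings can be named by tuples of vertices and numbers of a fixed length, so FP+C can quantify over them.

Let $\chi_\alpha$ be the coloring that (F2) provides for the marks of $\alpha$. If $\beta$ contains all marks of $\alpha$, then $\chi_\beta$ refines $\chi_\alpha$. A set $U$ is *$\alpha$-tight* if $(U,\chi_\alpha|U)$ is tight. The maximal $\alpha$-tight sets are the *$\alpha$-atoms*.

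**Observation 4.2.** *Let $U\subseteq U'$, and let $\chi_\beta$ refine $\chi_\alpha$. Every live edge of $(U,\chi_\beta|U)$ is live in $(U',\chi_\alpha|U')$. Consequently, the $\alpha$-atoms partition $V$, and each of them is a union of $\beta$-atoms.*

*Proof.* A pair of classes that is not full remains so when the classes grow. Hence two intersecting $\alpha$-tight sets have an $\alpha$-tight union, and every $\beta$-tight set is $\alpha$-tight. ∎

**Lemma 4.3.** *Let $\beta$ be a marking and $U\subseteq V$.*

1. *If $\{v\}$ is a mark of $\beta$, then no edge at $v$ is live in $(U,\chi_\beta|U)$. In particular, $\{v\}$ is a $\beta$-atom.*
2. *If $S$ is a non-empty clique and $C(S)$ is a mark of $\beta$, then no edge with both ends in $S$ is live in $(U,\chi_\beta|U)$.*

*Proof.* By Observation 4.2 we may take $U=V$. Part (1) follows from equitability.

For (2), let $K$ be the set of vertices of $C(S)$ that are adjacent to all other vertices of $C(S)$. Then $K$ is a clique containing $S$. Since $C(S)$ is a union of classes of an equitable partition, so is $K$. Thus any two classes that meet $S$ form a full pair. ∎

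### 4.3. The Tree and its Definition in FP+C

Let $U$ be a non-empty union of $\beta$-atoms. The *decomposition tree* of $U$ has root $U$. A node that is $\beta$-tight is a leaf. The children of any other node $U'$ are the components of the live graph of $(U',\chi_\beta|U')$.

We *supplement* each inner node $U'$ with the set of all pairs of colors whose classes in $U'$ form a full pair.

**Lemma 4.4.**

1. *The leaves are the $\beta$-atoms contained in $U$.*
2. *Two vertices in different children of $U'$ are adjacent if and only if their pair of colors belongs to the supplement of $U'$.*
3. *For every $\beta$-atom $Z$, the pair $(Z,\chi_\beta|Z)$ is a tight cell.*

*Proof.* By Observation 4.2, a $\beta$-tight subset of an inner node lies in a single child. This gives (1). Part (2) holds because no edge between different children is live.

For (3), take $U=V$. We show that every node is a cell, which is clear for the root. Let $U'$ be a cell and $U''$ one of its children, and let $A,B$ be classes of $U'$.

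- If $A,B$ is a full pair, every $v\in A$ is adjacent to all of $(B\cap U'')\setminus\{v\}$.
- Otherwise, a vertex of $A\cap U''$ has all its neighbors in $B$ inside $U''$, and a vertex of $A\setminus U''$ has none of them inside $U''$.

In both cases the cell conditions pass to $U''$. For vertices outside $U'$ they are inherited directly. ∎

**Lemma 4.5.** *There is an FP+C-formula that defines a code of $(G[U],\chi_\beta)$ when given a marking $\beta$, a non-empty union $U$ of $\beta$-atoms, and a code of $(G[Z],\chi_\beta)$ for every $\beta$-atom $Z\subseteq U$.*

*Proof.* For $v\in U$ let $U_0(v)=U$, and let $U_{i+1}(v)$ be the component of $v$ in the live graph of $U_i(v)$. The relation $w\in U_i(v)$ is definable by a fixed point with $i$ as a counter, and the supplements are definable from it. The set $U_n(v)$ is the atom of $v$. In particular, atoms are definable, by taking $U=V$.

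A second fixed point defines codes of the sets $U_i(v)$ for $i=n,n-1,\dots,0$. To treat $U_i(v)$, sort the codes of the sets $U_{i+1}(w)$ with $w\in U_i(v)$. The multiplicity of a code with $k$ vertices is the number of vertices $w$ that yield it, divided by $k$. Place the codes, with their multiplicities, on consecutive intervals. Join two numbers in different intervals if their colors form a pair of the supplement. This is definable by (F1), and the result is a code by Lemma 4.4(2). ∎

## 5. Canonization

We now combine the two previous sections.

**Theorem 5.1.** *The class of map graphs admits FP+C-definable canonization.*

Consider the pairs $(\alpha,Z)$ where $\alpha$ is a marking and $Z$ is an $\alpha$-atom. The *solved* pairs form the least set closed under two rules.

- **(S1)** If $|Z|=1$, then $(\alpha,Z)$ is solved.
- **(S2)** Suppose there is a marking $\beta$ such that $\chi_\beta|Z$ refines $\chi_\alpha|Z$, and $Z$ is a union of $\beta$-atoms $Z'$ for which $(\beta,Z')$ is solved. Then $(\alpha,Z)$ is solved.

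Rule (S2) lets us add marks. It also lets us drop marks that make no difference on $Z$.

**Lemma 5.2.** *If $G$ is a map graph, then $(\varepsilon,Z)$ is solved for every $\varepsilon$-atom $Z$.*

*Proof of Theorem 5.1.* We use an inflationary fixed point to assign a code of $(G[Z],\chi_\alpha)$ to every solved pair $(\alpha,Z)$. The pair is named by a name of $\alpha$ and any vertex of $Z$. Singletons receive their codes in the first stage.

Suppose that $(\alpha,Z)$ has no code yet, and that some marking $\beta$ satisfies (S2) using only pairs that already have codes. This condition is expressible in FP+C. For each such $\beta$, Lemma 4.5 gives a code of $(G[Z],\chi_\beta)$. On $Z$, the color under $\chi_\beta$ determines the color under $\chi_\alpha$. Replacing the colors therefore gives a code of $(G[Z],\chi_\alpha)$. We store the least code obtained in this way. It does not depend on the vertex that names $Z$.

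In the fixed point, exactly the solved pairs have codes. Let $\psi$ be the sentence stating that all pairs $(\varepsilon,Z)$ have codes. If $G\models\psi$, then Lemma 4.5 with $U=V$ defines a code of $G$, once the colors are discarded. This holds for arbitrary graphs $G$. By Lemma 5.2, every map graph satisfies $\psi$. ∎

It remains to prove Lemma 5.2. The idea is to move through a witness by regions with small boundary. We mark the boundary and one further vertex on a common face with it. The separator lemma places each remaining non-trivial atom in a smaller region. We then mark the new boundary and drop the old marks, so that the number of marks stays bounded.

Fix a map graph $G$, a witness $H$, and a linear order on the nations. The witness and the order are used only in this argument, not in the formula.

### Regions

Let $R\subseteq V(H)$ and $D=N_H(R)$. We call $R$ a *region* if $|D|\le35$ and there is a vertex $o$, either a nation in $D$ or a new vertex, such that $H[R\cup D]$ together with all edges from $o$ to $D\setminus\{o\}$ is planar. For example, $V(H)$ is a region.

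We associate marks with each $b\in R\cup D$ that is a nation or a non-isolated point.

- If $b$ is a nation, $\mu_R(b)$ consists of the mark $\{b\}$.
- If $b$ is a point, $\mu_R(b)$ contains $C(N_H(b))$, which is a mark by Lemma 4.1. If $b$ is incident with a nation in $R$, then $\mu_R(b)$ also contains $\{w\}$, where $w$ is the first such nation.

Let $\alpha_R$ list the marks of $\mu_R(b)$ for all $b\in D$. It has at most 70 marks.

**Observation 5.3.** *An $\alpha_R$-atom that meets $R$ is contained in $R$.*

*Proof.* Let $u\in R$ and $v\notin R$ be nations incident with a common point $p$. Either $p\in D$, or $p\in R$ and $v\in D$. In both cases the edge $uv$ is not live, by Lemma 4.3. ∎

**Lemma 5.4.** *Let $R$ be a region that contains a nation. Then we can choose $o$ and a vertex $x\in R$ such that $H[R\cup D]$ together with all edges from $o$ to $T:=(D\cup\{x\})\setminus\{o\}$ is planar. Here $o$ is a nation in $D$ or a new vertex, and $x$ is a nation or a non-isolated point.*

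*Proof.* Let $J$ be the planar graph from the definition of a region.

Suppose first that $D$ contains a nation. If $o$ is new, contract the edge between $o$ and that nation. So we may assume $o\in D$. Let $x\in R$ be a point incident with $o$. The edge $ox$ is already present.

If $D=\emptyset$, then $o$ is isolated and any nation $x\in R$ will do.

Otherwise $D$ is non-empty and consists of points, and $o$ is new. Take $p\in D$. In $J$ it is joined to $o$, to at least one nation of $R$, and to nothing outside $R\cup\{o\}$. Let $x$ follow $o$ in the cyclic order around $p$ in a plane embedding of $J$. Then $o$ and $x$ lie on a common face, and we can add the edge $ox$. ∎

### Shrinking a Region

For the next two lemmas, let $R,D,o,x,T$ be as in Lemma 5.4. Let $\beta$ be $\alpha_R$ followed by $\mu_R(x)$. It has at most 72 marks.

**Lemma 5.5.** *Every $\beta$-atom $Z\subseteq R$ with $|Z|\ge2$ is contained in a region $R'\subseteq R\setminus\{x\}$.*

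*Proof.* Let $H':=H[R\cup D]-o$. We check the hypotheses of Lemma 3.2 for $H'$, $T$ and $(Z,\chi_\beta|Z)$.

The set $T$ is cofacial in $H'$ by Lemma 5.4. Since $o$ is not a point of $H$, the graph $H'$ contains all points incident with $Z$. Hence the tight cell $(Z,\chi_\beta|Z)$ of $G$ is also a tight cell of the half-square of $H'$, with the same live points.

By Lemma 4.3, no nation of $T$ lies in $Z$ and no point of $T$ is live. If $b\in T\cap N_H(Z)$, then the first nation of $R$ incident with $b$ is marked. It is therefore a nation of $H'$ outside $Z$.

Let $X$ be a minimal separator as given by Lemma 3.2, and let $R'$ be the component of $H'-X$ that contains $Z^\circ$. It avoids $T$, so $R'\subseteq R\setminus\{x\}$.

By minimality, each $b\in X$ lies on a path from $Z^\circ$ to $T$ that meets $X$ only in $b$. So $b$ is joined to $R'$, and $b$ either lies in $T$ or is joined to a component of $H'-X$ that meets $T$. In particular, $N_H(R')$ is $X$ or $X\cup\{o\}$, and it has at most 35 vertices.

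In the planar graph of Lemma 5.4, contract all components of $H'-X$ that meet $T$ into $o$. The result is planar and contains $H[R'\cup N_H(R')]$ and all edges from $o$ to $X$. If $o\notin N_H(R')$, we regard $o$ as a new vertex. Thus $R'$ is a region. ∎

### Dropping the Old Marks

**Lemma 5.6.** *Let $R'\subseteq R\setminus\{x\}$ be a region, and let $\gamma$ be $\beta$ followed by $\alpha_{R'}$. Then every $\alpha_{R'}$-atom $Z\subseteq R'$ is a $\gamma$-atom, and $\chi_\gamma|Z=\chi_{\alpha_{R'}}|Z$.*

*Proof.* The sequence $\gamma$ has at most $72+70=142$ marks, so it is a marking. Let $\mathcal Q$ consist of the classes of $\chi_{\alpha_{R'}}|Z$ and the singletons outside $Z$. By Lemma 4.4(3), $\mathcal Q$ is equitable.

We claim that every mark of $\gamma$ is a union of classes of $\mathcal Q$. This is clear for the marks of $\alpha_{R'}$ and for marks disjoint from $Z$. Consider $\mu_R(b)$ for $b\in D\cup\{x\}$, and note that $b\notin R'$.

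- If $b$ is a nation, then $\{b\}$ is disjoint from $Z$.
- Suppose $b$ is a point incident with no nation of $R'$. Its singleton mark, if there is one, is disjoint from $Z$. Every $v\in N_H(b)$ lies outside $Z$, so $N_G[v]$ is a union of classes of $\mathcal Q$. Hence so is $C(N_H(b))$.
- Suppose $b$ is a point incident with a nation of $R'$. Then $b\in N_H(R')$, so $C(N_H(b))$ is a mark of $\alpha_{R'}$. Let $w$ be the first nation of $R$ incident with $b$. If $w\notin R'$, then $\{w\}$ is disjoint from $Z$. Otherwise $w$ is also the first such nation of $R'$, and $\{w\}$ is a mark of $\alpha_{R'}$.

This proves the claim. Thus $\mathcal Q$ refines $\chi_\gamma$, which in turn refines $\chi_{\alpha_{R'}}$. So the two colorings induce the same partition on $Z$, and $Z$ is $\gamma$-tight. The $\gamma$-atom containing $Z$ is $\alpha_{R'}$-tight by Observation 4.2, so it equals $Z$. ∎

### The Induction

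*Proof of Lemma 5.2.* We show by induction on $|R|$ that $(\alpha_R,Z)$ is solved for every region $R$ and every $\alpha_R$-atom $Z\subseteq R$. The lemma is the case $R=V(H)$, where $\alpha_R=\varepsilon$.

Given $R$ and $Z$, choose $x$ and $\beta$ as above. The set $Z$ is a union of $\beta$-atoms. By (S2) it suffices to show that $(\beta,Z_1)$ is solved for each $\beta$-atom $Z_1\subseteq Z$. If $|Z_1|=1$, this is (S1).

Otherwise Lemma 5.5 gives a region $R'$ with $Z_1\subseteq R'\subsetneq R$. Let $\gamma$ be as in Lemma 5.6. The set $Z_1$ is a union of $\gamma$-atoms, and we let $Z_2$ be one of them. It lies in an $\alpha_{R'}$-atom, which is contained in $R'$ by Observation 5.3. By Lemma 5.6, that atom equals $Z_2$, and $\chi_\gamma$ and $\chi_{\alpha_{R'}}$ induce the same partition on it.

The pair $(\alpha_{R'},Z_2)$ is solved by induction. Hence $(\gamma,Z_2)$ is solved by (S2). This holds for every choice of $Z_2$, so $(\beta,Z_1)$ is solved by (S2) as well. ∎

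## 6. Implications

We record three consequences of Theorem 5.1 and then show a limit to its generalization.

By (F1), every polynomial-time property can be evaluated in FP+C on the code that the theorem defines.

**Corollary 6.1.** *FP+C captures PTIME on the class of map graphs.*

The formula can be evaluated in polynomial time, and it gives equal codes to isomorphic graphs. No witness has to be supplied or computed.

**Corollary 6.2.** *Map graphs can be canonized, and tested for isomorphism, in polynomial time.*

The formula is correct on every graph that satisfies $\psi$. Hence the next statement also covers comparisons with graphs that are not map graphs.

**Corollary 6.3.** *There is a $k$ such that the $k$-dimensional Weisfeiler–Leman algorithm distinguishes every map graph from every graph not isomorphic to it.*

*Proof.* Apply (F3) to $\psi$ and to the formula that defines the code. A graph that is not distinguished from a map graph $G$ satisfies $\psi$ and has the same code as $G$. ∎

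In view of [Gro17], one might hope to replace planar witnesses by witnesses with any fixed excluded minor. That would put graph isomorphism in PTIME.

**Proposition 6.4.** *Graph isomorphism reduces in polynomial time to isomorphism of half-squares of bipartite graphs without a $K_9$ minor.*

*Proof.* By adding four universal vertices, we may restrict attention to graphs $F$ of minimum degree at least 3. Let $F$ have $m$ edges. Subdivide every edge, and label its new vertices in order by the palindrome
$$(012034)^m\,0\,(430210)^m.$$
Let $V_i$ be the set of vertices with label $i$. Obtain $F^*$ by turning $V_i\cup V_j$ into a clique for all $i\in\{1,2\}$ and $j\in\{3,4\}$.

The graph $F^*$ determines $F$. The set $V_0$ consists of the vertices of degree 2. The original vertices are the other vertices whose neighbors all lie in $V_0$. On the remaining vertices, the complement of $F^*$ has the two components $V_1\cup V_2$ and $V_3\cup V_4$. Each is a complete bipartite graph minus a perfect matching, and these matchings are the edges of the subdivision with labels $1,2$ and $3,4$. So we recover the subdivision, and hence $F$.

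Now draw $F$ with straight edges, no three of which cross at one place. Each edge has fewer than $m$ crossings. We can thus position the new vertices so that every crossing is between an edge labeled $1,2$ and an edge labeled $3,4$, and no edge of the subdivision is crossed twice.

Put a point on each uncrossed edge, incident with its two ends. Put a point at each crossing, incident with the four ends. This bipartite graph is planar. Adding one point for each of the four cliques gives a graph with half-square $F^*$ and no $K_9$ minor. ∎

## 7. Conclusion

We have shown that FP+C canonizes map graphs and therefore captures PTIME on them. The formula never constructs a map. It only uses cliques named by four vertices, and the existence of a map guarantees that boundedly many such names suffice at any time.

We have not optimized the constants, so the exponent of the algorithm is large and the exact Weisfeiler–Leman dimension of map graphs remains open. Our proof is also restricted to the plane. For maps on other surfaces, the main missing step is a version of Lemma 3.3 that turns many neighbors of a tight cell into a minor of large genus. Finally, chordal claw-free graphs can be canonized in logarithmic space [Gru19], and we do not know whether the same holds for map graphs.

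## References

- [Bab16] L. Babai. Graph isomorphism in quasipolynomial time. *STOC*, 2016.
- [CFI92] J. Cai, M. Fürer, N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12, 1992.
- [CGP99] Z.-Z. Chen, M. Grigni, C. H. Papadimitriou. Map graphs. arXiv:cs/9910013, 1999.
- [CGP02] Z.-Z. Chen, M. Grigni, C. H. Papadimitriou. Map graphs. *J. ACM* 49, 2002.
- [DFHT05] E. D. Demaine, F. V. Fomin, M. Hajiaghayi, D. M. Thilikos. Fixed-parameter algorithms for $(k,r)$-center in planar graphs and map graphs. *ACM Trans. Algorithms* 1, 2005.
- [EK17] K. Eickmeyer, K. Kawarabayashi. FO model checking on map graphs. *FCT*, 2017.
- [FPST19] G. Fabiański, M. Pilipczuk, S. Siebertz, S. Toruńczyk. Progressive algorithms for domination and independence. *STACS*, 2019.
- [GMRV26] A. García, P. Montealegre, M. Ríos-Wilson, J. Valenzuela. The Weisfeiler–Leman dimension of planar graphs is two. arXiv:2612.02788, 2026.
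- [GN23] M. Grohe, D. Neuen. Canonisation and definability for graphs of bounded rank width. *ACM Trans. Comput. Log.* 24, 2023.
- [GNW23] M. Grohe, D. Neuen, D. Wiebking. Isomorphism testing for graphs excluding small minors. *SIAM J. Comput.* 52, 2023.
- [Gro98] M. Grohe. Fixed-point logics on planar graphs. *LICS*, 1998.
- [Gro17] M. Grohe. *Descriptive Complexity, Canonisation, and Definable Graph Structure Theory*. Cambridge University Press, 2017.
- [Gru17] B. Grußien. Capturing polynomial time using modular decomposition. *LICS*, 2017.
- [Gru19] B. Grußien. Capturing logarithmic space and polynomial time on chordal claw-free graphs. *Log. Methods Comput. Sci.* 15(3), 2019.
- [IL90] N. Immerman, E. Lander. Describing graphs: a first-order approach to graph canonization. In *Complexity Theory Retrospective*, Springer, 1990.
- [Imm86] N. Immerman. Relational queries computable in polynomial time. *Inform. and Control* 68, 1986.
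- [KPS19] S. Kiefer, I. Ponomarenko, P. Schweitzer. The Weisfeiler–Leman dimension of planar graphs is at most 3. *J. ACM* 66, 2019.
- [Lau10] B. Laubner. Capturing polynomial time on interval graphs. *LICS*, 2010.
- [LL18] H.-O. Le, V. B. Le. Map graphs having witnesses of large girth. arXiv:1812.04102, 2018.
- [Neu22] D. Neuen. Hypergraph isomorphism for groups with restricted composition factors. *ACM Trans. Algorithms* 18, 2022.
- [Ott97] M. Otto. *Bounded Variable Logics and Counting*. Springer, 1997.
- [Tho98] M. Thorup. Map graphs in polynomial time. *FOCS*, 1998.
- [Var82] M. Y. Vardi. The complexity of relational query languages. *STOC*, 1982.
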